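\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sH}{\sigma_{\rm H}}
\newcommand{\sV}{\sigma_{\rm V}}
\newcommand{\Ai}{{\rm Ai}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf THE COMPOSITE STRING OF ANISOTROPIC $(2+1)$-DIMENSIONAL
SU($N$) YANG-MILLS THEORY BEYOND THE HARMONIC APPROXIMATION}

\vspace{20pt}
{\bf Abstract}
\end{center}

\noindent
The static potential of weakly-coupled anisotropic Yang-Mills theory is the ground-state energy of a chain of sigma-model particles. Earlier calculations expanded this chain in small gradients. We show that the expansion fails at weak coupling, and we bound the energy without it. The first correction to the vertical string tension is of order $(g_0')^{4/3}$, not $g_0'$. In natural units its coefficient is the same for every $N$ and every $k$-string, and we prove that for the chain it lies between $0.9499$ and $0.9550$. We also treat sources separated in any direction, and bound the velocity which fixes the $1/L$ term. We end with the correction to the sine law, and with a scaling argument that the binding of two strings falls as $N^{-16/15}$.

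\section{Introduction}

Orland has developed a weak-coupling picture of confinement in $(2+1)$-dimensional SU($N$) gauge theory with two unequal couplings, $g_0$ and $g_0'$ \cite{O1,O2,O3,O4}. At $g_0'=0$ the theory separates into layers, each of which is an integrable sigma model. A quark and an antiquark at different heights are joined by a composite string, with one massive particle in each layer between them.

The energy of this string was studied for SU(2) in reference \cite{O5}. Cort\'es Cubero extended the calculation to SU($N$) in reference \cite{CC}, the latest treatment we know of. Both papers expand the Hamiltonian to second order in the transverse gradient, and both find a negative correction to the tension, linear in $g_0'$. We will see that this expansion is inconsistent at weak coupling, and will find the potential without it.

We recall the model, referring to \cite{O1,O2} for its derivation. The horizontal coordinate $x^1$ is continuous, and the vertical coordinate $x^2$ is a multiple of $a$. A {\em line} is a set of fixed $x^2$, and a {\em layer} is the strip between neighboring lines. In the gauge $A_1=0$ the Hamiltonian is $H_0+H_1$. The first term is a sum over layers of ${\rm SU}(N)\times{\rm SU}(N)$ principal-chiral Hamiltonians with coupling $g_0$. The second term and the residual Gauss law are
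\begin{equation}
H_1=-\frac{(g_0')^2}{2a^2}\sum_l\int dy\,dy'\,|y-y'|\,\rho_b(y,l)\rho_b(y',l),
\qquad \int dy\,\rho_b(y,l)\,\Psi=0 .
\label{H1}
\end{equation}
Here $\rho_b(y,l)$ is the color density at $x^1=y$ on line $l$. It consists of the left charge of the layer above, the right charge of the layer below, and any static sources. Charges are normalized by ${\rm Tr}\,t_bt_c=\delta_{bc}$.

The sigma model has particles of rank $k=1,\dots,N-1$, with masses $m_k=m_1\sin(\pi k/N)/\sin(\pi/N)$ \cite{W}. Their left and right colors lie in the $k$-index antisymmetric representation and its conjugate. For sources in this representation, the leading vertical and horizontal tensions are \cite{O3}
\[
\sV=\frac{m_k}{a},\qquad \sH=\frac{(g_0')^2}{a^2}C_k,\qquad C_k=\frac{k(N-k)(N+1)}{N}.
\]
Until Section 6 we fix $N$ and $k$, and write $m=m_k$. The anisotropic weak-coupling regime is
\[
\eta\equiv \sH/m^2\ll1 .
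\]
Our main result is
\begin{equation}
\sV=\frac ma\left[1+\epsilon_0\,\eta^{2/3}+O(\eta)\right],\qquad 0.9499<\epsilon_0<0.9550 .
\label{main}
\end{equation}

The power $2/3$ is familiar for two weakly confined particles \cite{MW}, and it appears in the glueball masses of this model \cite{O4}. The string is an infinite anharmonic system, for which we know no exact solution. Our chief tool is a lower bound on its energy by a one-body problem. This is in the spirit of the Hall-Post inequalities \cite{HP} and, like them, is exact for harmonic forces. The upper bound uses a Gaussian string wave function, as Greensite and Thorn did for the gluon chain \cite{GT}.

The arguments below are of three kinds. The reduction of the gauge theory to a chain is the physical approximation of \cite{O5,CC}, and we estimate its error by power counting. Given the chain, the results on the tension and the stiffness are proved. The $1/L$ term and the large-$N$ exponent rest also on long-distance effective string theory, and we do not claim them as theorems.

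Section 2 identifies the scales of the string. Section 3 constructs its thermodynamic limit, and Section 4 contains the bounds. The static potential is assembled in Section 5. We turn to $k$-strings in Section 6 and conclude in Section 7.

\section{Color smearing and the length of a link}

Let the sources be separated by $L=na$ vertically and by $X$ horizontally. The lightest states allowed by Gauss's law have one particle in each of the $n$ intervening layers. Call their positions $z_1,\dots,z_n$. We set $z_0=0$ and $z_{n+1}=X$, and define the links
\[
r_l=z_l-z_{l-1},\qquad l=1,\dots,n+1 .
\]

The color of a slow particle at $z$ has a profile $w(y-z)$, which is even, has unit integral, and has a width of order $1/m$. In \cite{O5,CC} the current form factors \cite{KW} give $w(s)\propto\exp(-m^2s^2/4A)$, where $A$ is a pure number. By Gauss's law the two colors on a line form a singlet, and there is only one such state. An interior line therefore contributes $\sH U_w(r_l)$ to (\ref{H1}), where
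\[
U_w(r)=\int ds\,ds'\,w(s)w(s')\left(|r+s-s'|-|s-s'|\right).
\]
An end line contributes $\sH$ times $\int ds\,w(s)|r+s|-\frac12\int ds\,ds'\,w(s)w(s')|s-s'|$. By the triangle inequality, both functions differ from $|r|$ by at most $b/m$, with $b$ a pure number. The string Hamiltonian is thus
\begin{equation}
H_{\rm string}=\sum_{j=1}^n\left(m+\frac{p_j^2}{2m}\right)+\sH\sum_{l=1}^{n+1}|r_l|+W,
\qquad \|W\|\le b\,(n+1)\,m\eta .
\label{Hs}
\end{equation}
We shall use nothing about $W$ except this bound.

The small-gradient approximation replaces $\sH U_w$ by a spring, of constant $\sH U_w''(0)=\sH m/\sqrt{2\pi A}$. This requires $|r_l|\ll1/m$. But in the ground state of the resulting infinite harmonic chain,
\begin{equation}
m^2\langle r_l^2\rangle=\frac{2m^2}{\pi\sqrt{m\sH U_w''(0)}}=\frac2\pi\,(2\pi A)^{1/4}\,\eta^{-1/2},
\label{fail}
\end{equation}
which diverges at weak coupling. The approximation is self-consistent only for $\eta\gg1$, where the particles are not slow and pair creation cannot be ignored.

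The correct scales come from balancing the kinetic energy against the linear potential. They are a length $\xi$ and an energy $\omega$,
\[
\xi=(m\sH)^{-1/3}=\frac{\eta^{-1/3}}m,\qquad \omega=\left(\frac{\sH^2}m\right)^{1/3}=m\,\eta^{2/3}.
\]
A link is much longer than the color cloud, and velocities are of order $\eta^{1/3}$.

We can now estimate what (\ref{Hs}) leaves out. Relativistic corrections are of order $m\eta^{4/3}$ per layer. The operator $H_1$ also creates virtual pairs, whose only scale is $m$. After the vacuum energy is subtracted, they give self-energies and short-range forces of order $\sH/m=m\eta$. They also change $\sH$ by a relative amount of order $\eta$ \cite{O2}. This is the usual counting for weak confinement \cite{FZ}. None of these effects is larger than $W$, and all are small compared with $\omega$.

\section{The string Hamiltonian at large length}

We set $W$ and the rest masses aside until Section 5. In units of $\xi$ and $\omega$, what remains of (\ref{Hs}) has no free parameter:
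\begin{equation}
h_n(Y)=\frac12\sum_{j=1}^np_j^2+\sum_{l=1}^{n+1}|r_l|,\qquad z_0=0,\quad z_{n+1}=Y=X/\xi .
\label{h}
\end{equation}
Its ground-state energy $E_n(Y)$ is even in $Y$. Since $Y$ enters only one link, $|E_n(Y)-E_n(Y')|\le|Y-Y'|$.

We need two convexity properties. Let $\Omega=\exp(-\sum_jz_j^2)$. The ground state is positive, so it overlaps $\Omega$, and
\[
E_n=-\lim_{\beta\to\infty}\beta^{-1}\ln\langle\Omega|e^{-\beta h_n}|\Omega\rangle .
\]
By Trotter's formula, the matrix element is a limit of finite-dimensional integrals $Z(Y)$, with time step $\tau$. The integrand is a centered Gaussian times factors $e^{-\tau|r|}$, so it is log-concave in the $z$'s and $Y$ jointly. Pr\'ekopa's theorem says that a marginal of a log-concave function is log-concave \cite{Pr}. Hence $\ln Z$ is concave in $Y$.

Next we write each factor as a mixture of Gaussians, a device used for gradient models in \cite{BS}:
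\[
e^{-\tau|r|}=\frac{\tau}{2\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\,e^{-\tau^2/4s}\,e^{-sr^2}.
\]
For fixed $s$'s, the integral over the $z$'s is a positive multiple of $e^{-{\rm const}\cdot Y^2}$. By H\"older's inequality, a positive superposition of such functions is log-convex in $Y^2$. Both properties survive the limits, so
\begin{equation}
E_n \mbox{ is convex in } Y \mbox{ and concave in } Y^2 .
\label{convex}
\end{equation}

To take $n\to\infty$, consider a chain pulled at its free end by a force $f$, with $|f|<1$. Let $U_f(r)=|r|-fr\ge0$, and let $F_n(f)$ be the ground-state energy of
\[
\frac12\sum_{j=1}^np_j^2+\sum_{l=1}^nU_f(r_l),\qquad z_0=0 .
\]
In a chain of $n+n'$ particles, the terms belonging to the last $n'$ form a translated copy of this operator for each fixed $z_n$. Hence $F_{n+n'}\ge F_n+F_{n'}$, which is a block bound of Anderson's type \cite{An}. A product trial state shows that $F_n/n$ is bounded. We may therefore define
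\begin{equation}
\phi(f)=\lim_{n\to\infty}\frac{F_n(f)}n=\sup_n\frac{F_n(f)}n,\qquad
\epsilon(u)=\sup_{|f|<1}\left[\phi(f)+fu\right].
\label{eps}
\end{equation}

Because $\sum_lr_l=Y$, subtracting $fY$ from (\ref{h}) turns each $|r_l|$ into $U_f(r_l)$. Dropping the last link then gives
\begin{equation}
E_n(Y)\ge F_n(f)+fY .
\label{low}
\end{equation}
Conversely, dropping the kinetic energy of the last particle in $F_{n+1}$ gives
\[
\inf_{Y'}\left[E_n(Y')-fY'\right]\le F_{n+1}(f)\le(n+1)\phi(f).
\]
The function $E_n$ is convex, with slopes in $[-1,1]$, so it is recovered from the left-hand side by a Legendre transformation. Thus $E_n(Y)\le(n+1)\epsilon(u)$, where $u=Y/(n+1)$ is the {\em tilt}. Together with (\ref{low}), this shows that $E_n/(n+1)\to\epsilon(u)$ at fixed tilt.

The rate of convergence follows by joining chains. Place two chains end to end, each in its ground state. Replace their common endpoint by a particle, displaced from that point by $z$. The two adjacent links grow by at most $|z|$ each. The cost of the junction is then at most the ground-state energy of $p^2/2+2|z|$, which is $K=2^{1/3}\mu_0<1.3$. Here $-\mu_0=-1.018793\ldots$ is the first zero of $\Ai'$. Joining $q$ copies, we get
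\[
E_{q(n+1)-1}(qY)\le q\,[E_n(Y)+K].
\]
Letting $q\to\infty$, we conclude that for all $n$ and $Y$,
\begin{equation}
(n+1)\,\epsilon(u)-K\le E_n(Y)\le(n+1)\,\epsilon(u).
\label{finite}
\end{equation}

It will be convenient to close the chain into a ring of $M=n+1$ particles, with $z_{j+M}=z_j+Y$. Call its lowest energy $R_M(Y)$. Dropping the kinetic energy of one particle gives $R_M\ge E_n$, and the junction just described gives $R_M\le E_n+K$. Hence $R_M(Mu)/M\to\epsilon(u)$ as well. In ring wave functions, the center of mass is understood to be in an arbitrarily wide packet.

\section{Bounds on the ground-state energy}

On the ring, $r=Dz+{\rm const}$, where $D$ is the $M\times M$ circulant difference matrix. Take its polar decomposition $D=|D|\,O$, with $|D|=(DD^T)^{1/2}$ and $O$ real orthogonal. The matrix $|D|$ is circulant, with eigenvalues $2\sin(\pi q/M)$. All its diagonal entries are therefore equal to
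\[
c_M=\frac1M\sum_{q=0}^{M-1}2\sin\frac{\pi q}M=\frac2M\cot\frac\pi{2M}\;\longrightarrow\;\frac4\pi .
\]
Define rotated momenta $\Pi_l=\sum_jO_{lj}p_j$. They satisfy
\[
\sum_l\Pi_l^2=\sum_jp_j^2,\qquad [r_l,\Pi_l]={\rm i}\,(DO^T)_{ll}={\rm i}\,c_M .
\]
Thus $\Pi_l$ differentiates along a fixed direction in configuration space, and along that direction $r_l$ changes at the rate $c_M$. On each straight line in this direction, $\frac12\Pi_l^2+U(r_l)$ is the one-body operator $-\frac12c_M^2\,d^2/dr^2+U(r)$. Let $\lambda_M[U]$ be the lowest eigenvalue of the latter. Summing over $l$, we have for any potential $U$ the operator inequality
\begin{equation}
\frac12\sum_jp_j^2+\sum_lU(r_l)\ge M\,\lambda_M[U].
\label{key}
\end{equation}
As $M\to\infty$, $\lambda_M[U]$ tends to the lowest eigenvalue $\lambda[U]$ of
\[
-\alpha^3\frac{d^2}{dr^2}+U(r),\qquad \alpha=\left(\frac8{\pi^2}\right)^{1/3}=0.932388\ldots
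\]

For an upper bound we use the trial state $\exp(-\frac\nu2\,\tilde z^T|D|\tilde z)$, where $\tilde z_j=z_j-uj$. Each link is then Gaussian, with mean $u$ and variance $s^2=c_M/2\nu$. The kinetic energy per particle is $\nu c_M/4=c_M^2/8s^2$. Combining this with (\ref{key}) for $U=U_f$, we obtain
\begin{equation}
\sup_{|f|<1}\left\{\lambda[U_f]+fu\right\}\le\epsilon(u)\le
\min_{s>0}\left\{\frac2{\pi^2s^2}+\int\frac{dr\,|r|}{\sqrt{2\pi}\,s}\,e^{-(r-u)^2/2s^2}\right\}.
\label{sandwich}
\end{equation}
The two sides refer to the same one-body operator. On the left its energy is minimized over all wave functions of mean $u$, and on the right over Gaussians. This is why the bounds are close.

At $u=0$ we take $f=0$. The one-body ground state is $\Ai(|r|/\alpha-\mu_0)$, with energy $\alpha\mu_0$. The right side is the minimum of $2/\pi^2s^2+s\sqrt{2/\pi}$, which is reached at $s=\sqrt{2/\pi}$. Hence $\epsilon_0\equiv\epsilon(0)$ satisfies
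\begin{equation}
0.94991\simeq\frac{2\mu_0}{\pi^{2/3}}\le\epsilon_0\le\frac3\pi\simeq0.95493 .
\label{e0}
\end{equation}

We next bound the stiffness of the string. By (\ref{convex}), $\epsilon$ is concave in $u^2$. The ratio $2[\epsilon(u)-\epsilon_0]/u^2$ is therefore monotone, and
\[
\kappa=\lim_{u\to0}\frac{2[\epsilon(u)-\epsilon_0]}{u^2}=\sup_{u\ne0}\frac{2[\epsilon(u)-\epsilon_0]}{u^2}.
\]
Insert the lower bound in (\ref{sandwich}) and the upper bound in (\ref{e0}), and maximize over $u$. For every $f$, this gives
\begin{equation}
\kappa\ge\frac{f^2}{2\,(3/\pi-\lambda[U_f])}.
\label{klow}
\end{equation}

For the opposite inequality, start from the ground state of the untilted ring. Shift $z_j$ by $\pm uj$, with $u>0$, and use the result as a trial state. Averaging over the two signs yields
\[
R_M(Mu)-R_M(0)\le u^2\sum_l\langle\delta_u(r_l)\rangle,\qquad
\delta_u(r)=\frac{\max(u-|r|,0)}{u^2}.
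\]
Now take the expectation of (\ref{key}) in the untilted ground state, with $U=|r|-t\delta_u$ and $t>0$. We find
\[
t\sum_l\langle\delta_u(r_l)\rangle\le R_M(0)-M\lambda_M[\,|r|-t\delta_u].
\]
Let $M\to\infty$ and then $u\to0$, so that $\delta_u$ becomes a delta function. For every $t>0$,
\begin{equation}
\kappa\le\frac2t\left(\frac3\pi-\lambda[\,|r|-t\delta(r)]\right).
\label{kup}
\end{equation}

Both one-body problems are solved by Airy functions. Put $G(y)=\Ai'(-y)/\Ai(-y)$. Since $G'=y+G^2$, this function increases on $0\le y<2.33$, where $\Ai(-y)$ has no zero. Write $\lambda=\alpha\mu$. The matching conditions at $r=0$, for (\ref{kup}) and (\ref{klow}) respectively, are
\[
t=-2\alpha^2G(\mu),\qquad \sum_\pm(1\pm f)^{1/3}\,G\!\left(\mu\,(1\pm f)^{-2/3}\right)=0 .
\]
The Maclaurin series of $\Ai$ gives
\[
G(0.9)=-0.11450,\qquad G(0.73754)=-0.2534,\qquad G(1.29748)=0.3322 .
\]
In the first problem choose $\mu=0.9$. Then $t=0.19909$, and (\ref{kup}) gives $\kappa<1.164$. In the second choose $f=0.4$. At $\mu=0.923$ the sum equals $-0.003$, so the root is larger than $0.923$, and (\ref{klow}) gives $\kappa>0.847$. Therefore
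\begin{equation}
0.92<\sqrt\kappa<1.08 .
\label{kappa}
\end{equation}

At large tilt the energy can be found exactly. We use monotone convergence of quadratic forms \cite{Si}, as follows. Suppose closed non-negative forms increase to a limit, and the first has compact resolvent. Then their lowest eigenvalues converge to that of the limiting form.

Write $|r|=r+2r_-$, where $r_-=\max(-r,0)$. For $Y>0$, rescale the positions by $Y$. Then
\[
Y^2\,[h_n(Y)-Y]=\frac12\sum_jp_j^2+2Y^3\sum_l(r_l)_- .
\]
As $Y\to\infty$ this increases to the kinetic energy on the region $0<z_1<\dots<z_n<1$, with Dirichlet conditions. The limit describes $n$ free fermions in a unit box \cite{Gi}. Hence
\begin{equation}
E_n(Y)\le Y+\frac{\pi^2\Sigma_n}{2Y^2},\qquad \Sigma_n=\sum_{q=1}^nq^2,
\label{ferm}
\end{equation}
and $Y^2(E_n-Y)\to\pi^2\Sigma_n/2$ at fixed $n$. Taking $n\to\infty$ in (\ref{ferm}) gives $\epsilon(u)\le u+\pi^2/6u^2$.

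To prove the matching lower bound, set $f=1-\zeta$ and rescale positions by $\zeta^{-1/3}$. As $\zeta\to0$, the quantity $\zeta^{-2/3}F_n(f)$ increases to the energy of ordered particles, $0<z_1<\dots<z_n$, in the potential $z_n$. Dropping the kinetic energy of the last particle shows that this energy is at least
\[
\min_{Y>0}\left(Y+\frac{\pi^2\Sigma_{n-1}}{2Y^2}\right)=\frac32\left(\pi^2\Sigma_{n-1}\right)^{1/3}.
\]
Since $\phi\ge F_n/n$ for every $n$, and $\Sigma_{n-1}/n^3\to1/3$, it follows that
\[
\liminf_{\zeta\to0}\,\zeta^{-2/3}\phi(1-\zeta)\ge\frac32\left(\frac{\pi^2}3\right)^{1/3}.
\]
Choosing $\zeta=\pi^2/3u^3$ in (\ref{eps}), we arrive at
\begin{equation}
\epsilon(u)=|u|+\frac{\pi^2}{6u^2}\,[1+o(1)],\qquad |u|\to\infty .
\label{PT}
\end{equation}
This has the Pokrovsky-Talapov form \cite{PT}.

\section{The static potential in any direction}

Let $V(X,L)$ be the ground-state energy of (\ref{Hs}). Restoring $W$ shifts it by at most $\|W\|$. From (\ref{finite}), for all $n$, $X$ and $\eta$,
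\begin{equation}
\Big|V(X,L)-nm-(n+1)\,m\,\eta^{2/3}\epsilon(u)\Big|\le b\,(n+1)\,m\eta+1.3\,m\eta^{2/3},
\label{V}
\end{equation}
where $u=X/[(n+1)\xi]$. The single function $\epsilon$, bounded in (\ref{sandwich}), thus gives the potential in every direction, for every $N$ and $k$.

Setting $X=0$, letting $n\to\infty$ and using (\ref{e0}) proves (\ref{main}) for the chain. In terms of the coupling,
\begin{equation}
\sV=\frac ma+\epsilon_0\,\frac{C_k^{2/3}\,(g_0')^{4/3}}{a^2\,(ma)^{1/3}}+O\!\left((g_0')^2\right).
\label{sigmaV}
\end{equation}
For SU(2), the coefficient $\epsilon_0C_1^{2/3}$ lies between $1.244$ and $1.252$. The correction is positive and does not involve the form factor. As $\eta\to0$, it is smaller than the correction of \cite{O5,CC} by a factor of order $\eta^{1/6}$.

For long, nearly horizontal strings, with $1\ll|u|\ll\eta^{-1/6}$, equations (\ref{PT}) and (\ref{V}) give
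\[
V\simeq nm+\sH|X|+\frac{\pi^2n^3}{6mX^2}.
\]
The upper limit on $u$ keeps the last term larger than $W$.

The leading correction is unchanged if each particle has the relativistic energy $\sqrt{p^2+m^2}$. In our units, $p^2/2$ is then replaced by
\[
\frac{p^2}{1+\sqrt{1+\eta^{2/3}p^2}},
\]
which increases to $p^2/2$ as $\eta\to0$. The upper bound in (\ref{finite}) therefore still holds. Superadditivity and (\ref{low}) did not depend on the form of the kinetic energy. Marking the relativistic quantities by $\eta$, we thus have $E^\eta_n(Y)\ge\lfloor n/q\rfloor F_q^\eta(f)+fY$ for any $q$. By monotone convergence, $F_q^\eta\to F_q$. Divide by $n$ at fixed tilt, take $n\to\infty$, $\eta\to0$ and $q\to\infty$ in that order, and maximize over $f$. The energy per layer is again $m+\omega\,[\epsilon(u)+o(1)]$.

For the $1/L$ term we make the standard assumption of effective string theory, that the transverse displacement is the only gapless mode \cite{LSW}. Its long-wavelength Lagrangian per layer is
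\[
\tfrac12\dot z^2-\epsilon(\partial_jz)\simeq\tfrac12\dot z^2-\epsilon_0-\tfrac12\kappa\,(\partial_jz)^2 .
\]
Galilean invariance along $x^1$ fixes the coefficient of $\dot z^2$. The normal modes have frequencies $\sqrt\kappa\,\pi q/n$, and the finite part of their zero-point energy is $-\pi\sqrt\kappa/24n$. Restoring units, to leading order in $\eta$,
\begin{equation}
V(0,L)=\sV L+{\rm const}-\frac{\pi v}{24L}+\cdots,\qquad
v=\sqrt\kappa\;\frac{C_k^{2/3}(g_0')^{4/3}}{(ma)^{1/3}} .
\label{Luscher}
\end{equation}
By (\ref{kappa}), the factor $\sqrt\kappa$ is within eight percent of one. The L\"uscher coefficient takes its universal value once it is expressed through the speed $v$ of waves along the string.

The fermion limit gives an exact check of this reasoning. Put $\bar n=n+\frac12$ and $u=Y/\bar n$. Since $\Sigma_n=\bar n^3/3-\bar n/12$, the right side of (\ref{ferm}) is
\[
\bar n\left(u+\frac{\pi^2}{6u^2}\right)-\frac{\pi}{24\bar n}\cdot\frac\pi{u^2}.
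\]
The factor $\pi/u^2$ is the square root of the second derivative of $u+\pi^2/6u^2$, as the effective theory requires.

\section{Some remarks on $k$-strings and the isotropic case}

At $g_0'=0$ the vertical tensions $\sigma_k$ obey the sine law \cite{O3}. Simulations of the isotropic theory do not, and they favor a binding energy of order $1/N$ over one of order $1/N^2$ \cite{BT}. Reference \cite{O5} raised the possibility that the corrections in $g_0'$ depend significantly on $1/N$. No form factor enters (\ref{main}), so we can examine this.

From here on, $m$, $\eta$, $\xi$ and $\omega$ refer to $k=1$. Applying (\ref{main}) to each rank, at fixed $N$,
\begin{equation}
\frac{\sigma_k}{\sigma_1}=\frac{\sin(\pi k/N)}{\sin(\pi/N)}
\left[1-\epsilon_0\left(1-y_k^{2/3}\right)\eta^{2/3}+O(\eta)\right],\qquad
y_k=\frac{C_k\,m_1^2}{C_1\,m_k^2}.
\label{kstring}
\end{equation}
To find the sign, let $t=k/N$ and $s=t(1-t)$. Euler's product can be rearranged as
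\[
\sin\pi t=\pi s\prod_{q\ge1}\left(1+\frac s{q(q+1)}\right).
\]
Both $m_k/C_k$ and $m_k^2/C_k$ therefore increase with $s$. For $2\le k\le N-2$, the first fact puts the sine law above the Casimir law, and the second gives $y_k<1$. The correction always moves the ratio from the sine law toward the Casimir law.

Equation (\ref{kstring}) is not uniform in $N$. The rank-two particle is bound by only $\pi^2m/N^2$ at large $N$, and it can be treated as rigid only if this exceeds $\omega$. The relevant parameter is
\[
\gamma=\frac\pi{N\eta^{1/3}} .
\]
The rest of this section is a scaling argument for the limit $N\to\infty$, $\eta\to0$ at fixed $\gamma$.

Each layer of the 2-string now holds two elementary particles. Let $P_{\rm L}$ and $P_{\rm R}$ exchange their left and right colors. For relative rapidities $\theta$ of order $\Delta=2\pi/N$, their exact S-matrix \cite{W} reduces to
\[
S=\frac{(\theta-{\rm i}\Delta P_{\rm L})(\theta-{\rm i}\Delta P_{\rm R})}{\theta^2+\Delta^2}.
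\]
This equals $(\theta\mp{\rm i}\Delta)/(\theta\pm{\rm i}\Delta)$ when $P_{\rm L}=P_{\rm R}=\pm1$, and equals one otherwise. It is the S-matrix of the contact potential $(\pi/N)(P_{\rm L}+P_{\rm R})\,\delta(z-z')$.

There are two color singlets on each line, one for each way of pairing the particles below with those above. Up to relative corrections of order $1/N$, these states are orthogonal, and the electric energy of each is that of two separate strings. In units of $\xi$ and $\omega$, the Hamiltonian becomes
\begin{equation}
h[z]+h[z']+\gamma\sum_j\delta(z_j-z_j')\,(P_{\rm L}+P_{\rm R})_j ,
\label{two}
\end{equation}
where $h$ is (\ref{h}). Each exchange operator switches the pairing on one line. That is, it cuts the two strings and rejoins them crosswise.

It follows that $2\sigma_1-\sigma_2=(\omega/a)B(\gamma)$, for a single function $B$. At large $\gamma$ the particles bind in pairs, and $B\simeq\gamma^2+(2-2^{1/3})\epsilon_0$, in agreement with (\ref{kstring}).

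At small $\gamma$ we perturb two free world-sheet scalars. On going around a reconnection point, $z$ and $z'$ are interchanged, so $z-z'$ changes sign. The most relevant operator with this property is the $Z_2$ twist field, of scaling dimension $1/8$ \cite{DFMS}. Reconnection is represented by twist fields in the same way in matrix string theory \cite{DVV}. The coupling $\gamma$ thus has dimension $15/8$, and the only long length is $\gamma^{-8/15}$. The energy density scales as the inverse square of this length, so $B\propto\gamma^{16/15}$, or
\begin{equation}
2\sigma_1-\sigma_2\;\propto\;\frac ma\,\eta^{14/45}\,N^{-16/15},\qquad N\gg\eta^{-1/3}.
\label{1615}
\end{equation}
On this argument, the $1/N^2$ binding of the sine law does not survive at large $N$ for any small nonzero $g_0'$.

The exponent uses only the roughness of the string and a reconnection amplitude of order $1/N$. We therefore conjecture that it also holds in the isotropic theory. It is close to the value one preferred by the simulations, though we have made no fit to the data. Corrections of order $1/N$, and the failure of the large-$N$ and large-size limits to commute, were discussed in \cite{KM,GLP}. Reference \cite{GLP} also asked whether fractional powers could occur.

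\section{Conclusions}

At weak coupling, the links of the composite string are much longer than the color clouds of its particles. The string is then governed by the linear potential, and its energy is given by the universal function $\epsilon(u)$. We have fixed $\epsilon(0)$ to within $0.3$ percent, bounded the curvature of $\epsilon$ at the origin, and found its exact behavior at large tilt. Equations (\ref{V}), (\ref{sigmaV}) and (\ref{Luscher}) replace the small-gradient potential of \cite{O5,CC}. They also cover tilted strings and $k$-strings, which were not calculated there.

Several things remain to be done. The term of order $\eta$ in (\ref{main}) includes the self-energy of a particle, which requires multiparticle form factors. We have not proved the reduction of the gauge theory to the chain, nor the effective theory behind (\ref{Luscher}) and (\ref{1615}). The Hamiltonian (\ref{two}) has only one parameter, so a numerical study of it would be a direct test of the exponent $16/15$.

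\end{document}
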